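\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\diam}{\operatorname{diam}_w}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}

\begin{document}

\title{A counting proof that positive pseudo Hausdorff measure is equivalent to the open set condition
\footnotetext{Math Subject Classifications. 28A80, 28A78.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the maps $f_d(x)=A^{-1}(x+d)$, $d\in\D$, where $A$ is an expanding matrix and $\D\subset\R^n$ is a finite set containing $0$. Fu, Gabardo and Qiu proved that these maps satisfy the open set condition exactly when their attractor $K$ has positive pseudo Hausdorff measure $\Hm^s_w(K)$ in the pseudo similarity dimension $s$. We give a short proof, based on one inequality which bounds the number of digit expansions lying in a given set. The same inequality identifies $\Hm_w^s(K)$ with the reciprocal of an upper density of the expansions. No invariant measure, Hausdorff distance or Vitali covering theorem is needed. We also show by an example that this density must in general be taken over all bounded sets, and not over convex sets as originally stated.
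\end{abstract}

\section{Introduction}

\begin{definition}
Fix a real $n\times n$ matrix $A$ which is expanding, that is, has no eigenvalue in the closed unit disc, and a finite digit set $\D\subset\R^n$ with $0\in\D$. The maps
$$f_d(x)=A^{-1}(x+d),\qquad d\in\D,$$
form a self-affine iterated function system (IFS). Its attractor $K=K(A,\D)$ is the only non-empty compact set with $K=\bigcup_{d\in\D}f_d(K)$ (see \cite{H}). We put $q=|\det A|$ and $N=\#\D$, and call $s=n\ln N/\ln q$ the pseudo similarity dimension.
\end{definition}

\begin{definition}
The open set condition (OSC) holds if, for some non-empty bounded open set $V$, the sets $f_d(V)$, $d\in\D$, are pairwise disjoint subsets of $V$.
\end{definition}

For similitudes, Schief \cite{S}, building on Bandt and Graf \cite{BG}, characterized the OSC by the positivity of the Hausdorff measure of the attractor in the similarity dimension. He and Lau \cite{HL} attached to $A$ a pseudo norm $w$ for which the maps $f_d$ behave like similitudes, and with it a pseudo Hausdorff measure $\Hm_w^s$. Both are recalled in Section 2. Write
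$$\D_m=\{d_0+Ad_1+\dots+A^{m-1}d_{m-1}:\ d_j\in\D\},\qquad \D_\infty=\bigcup_{m\ge1}\D_m .$$
Our purpose is to give a short proof of the main theorem of Fu, Gabardo and Qiu \cite[Theorem 1.1]{FGQ}.

\begin{theorem}\label{main}
Each of the following statements implies the other two.
\begin{enumerate}[(i)]
\item The OSC holds for $\{f_d\}_{d\in\D}$.
\item $0<\Hm_w^s(K)<\infty$.
\item $\#\D_m=N^m$ for all $m\ge1$, and $\D_\infty$ is uniformly discrete, that is, the distances between its distinct points have a positive lower bound.
\end{enumerate}
\end{theorem}

The implications (i)$\Leftrightarrow$(iii) and (i)$\Rightarrow$(ii) are due to He and Lau \cite{HL}; see also Lagarias and Wang \cite{LW} for tiles. We reprove them as well. The hard implication is (ii)$\Rightarrow$(i). Its proof in \cite{FGQ} adapts Schief's argument, as simplified by Bishop and Peres \cite[Section 9.6]{BP}. The recent extension to semimetric spaces by Okamura \cite{O} follows the same outline, and Peres, Rams, Simon and Solomyak \cite{PRSS} treat conformal maps.

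In Schief's method one bounds the number of neighbours of a piece of $K$, and then builds $V$ from a piece with the largest number of neighbours. The bound is reached in \cite{FGQ} in three stages: the overlaps of pieces are null sets; hence distinct pieces are separated in the Hausdorff distance; hence, by Blaschke's selection theorem, few pieces can be close together. We replace all three stages by the inequality
\begin{equation}\label{intro}
\Hm_w^s(K)\,\mu(U)\le\big(\diam(U+B)\big)^s .
\end{equation}
Here $U$ is any bounded set, $B$ is a ball containing $K$, and
$$\mu=\lim_{m\to\infty}\ \sum_{d_0,\dots,d_{m-1}\in\D}\delta_{d_0+Ad_1+\dots+A^{m-1}d_{m-1}}$$
counts the digit expansions. We keep Schief's idea of maximizing the number of neighbours. We apply it to the images of one invariant ball. These are nested, so the construction of $V$ needs no distance estimates.

The ingredients of \eqref{intro} are classical. The equality of Hausdorff measure and Hausdorff content for self-similar sets goes back to \cite[Proposition 3]{BG}; see also \cite[Proposition 2.1.3]{BP}. It yields $\Hm^s(K\cap U)\le(\operatorname{diam}U)^s$ (see Farkas and Fraser \cite{FF}), of which \eqref{intro} is a discrete analogue. Covering a cluster of pieces by a single set is also a standard way to estimate Hausdorff measures \cite{AS,J}. What we exploit is that, applied to the content, this step counts pieces with multiplicity and requires no knowledge of how they overlap.

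\vspace{0.3cm}

The second result of \cite{FGQ}, which follows work of Fu and Gabardo \cite{FG} in the self-similar case, concerns the value of $\Hm_w^s(K)$. Define the upper $s$-density of $\mu$ by
$$\E_{w,s}(\mu)=\lim_{r\to\infty}\ \sup\Big\{\frac{\mu(U)}{(\diam U)^s}:\ U\text{ bounded},\ \diam U\ge r\Big\}.$$
Let $\E^c_{w,s}(\mu)$ be the same limit with $U$ restricted to convex sets, and let $\Hm^s_{w,c}$ be defined like $\Hm_w^s$ but with covers by convex sets.

\begin{theorem}\label{density}
With the convention $\infty^{-1}=0$, we have:
\begin{enumerate}[(a)]
\item $\Hm_w^s(K)=\E_{w,s}(\mu)^{-1}$;
\item $\Hm_{w,c}^s(K)=\E^c_{w,s}(\mu)^{-1}$;
\item $\Hm_w^s(K)=\E^c_{w,s}(\mu)^{-1}$ if the OSC fails, or if all the sets $\{x: w(x)\le t\}$ are convex.
\end{enumerate}
\end{theorem}

Theorem 1.2 of \cite{FGQ} asserts the identity in (c) with no additional hypothesis. In that form it is false, as Proposition \ref{example} shows, and (a) and (b) are the two ways of correcting it. Theorem \ref{main} is not affected. The Vitali theorem, the convex density theorem and the convolution lemma used in \cite{FGQ} play no role in our proof.

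\vspace{0.3cm}

Section 2 sets up the notation. Theorem \ref{main} is proved in Section 3 and Theorem \ref{density} in Section 4. Section 5 contains the example.

\section{Preliminaries}

If $N=1$, then $K=\{0\}$, $s=0$ and both theorems are trivial, so we assume $N\ge2$. Fix a norm $\|\cdot\|$ on $\R^n$ for which $A^{-1}$ is a strict contraction \cite{LW}. Fix also an open ball $B$ of this norm, centred at $0$, so large that
\begin{equation}\label{ball}
K\subset B\qquad\text{and}\qquad f_d(B)\subset B\quad(d\in\D).
\end{equation}

Let $B_1$ be the closed unit ball. Let $\phi\ge0$ be a smooth even function with integral $1$, supported in a ball of radius $\delta<1/2$ about $0$. The pseudo norm of He and Lau \cite{HL} is
\begin{equation}\label{w}
w(x)=\sum_{j\in\mathbb Z}q^{-j/n}h(A^jx),\qquad h=\chi_{AB_1\setminus B_1}*\phi .
\end{equation}
Outside Section 5 we use only the following basic properties, also from \cite{HL}:
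\begin{equation}\label{wprop}
w\text{ is continuous},\qquad w(x)>0\ \ (x\ne0),\qquad w(Ax)=q^{1/n}w(x).
\end{equation}
They imply that $w(x)\to\infty$ as $\|x\|\to\infty$. Indeed, a large $x$ can be written as $A^ky$ with $k$ large and $1\le\|y\|\le\|A\|$, and $w$ has a positive minimum on this shell.

For $U\subset\R^n$ put $\diam U=\sup_{x,y\in U}w(x-y)$ and
$$\tau(U)=(\diam U)^s,\qquad\tau(\emptyset)=0.$$
Thus $\tau(U)$ is finite exactly when $U$ is bounded. Since $q^{s/n}=N$,
\begin{equation}\label{scale}
\tau(AU+x)=N\,\tau(U)\qquad(x\in\R^n).
\end{equation}
The pseudo Hausdorff measure of a set $E$ is
$$\Hm_w^s(E)=\lim_{\rho\to0}\ \inf\Big\{\sum_i\tau(U_i):\ E\subset\bigcup_iU_i,\ \diam U_i\le\rho\Big\},$$
where the covers are finite or countable. We abbreviate $H=\Hm_w^s(K)$ and $\E=\E_{w,s}(\mu)$.

\begin{lemma}\label{cont}
For each $R>0$, we have $\tau(U+A^{-k}B)-\tau(U)\to0$ as $k\to\infty$, uniformly over the sets $U$ with $\tau(U)\le R$.
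\end{lemma}

\begin{proof}
The differences of points of $U$ lie in the fixed bounded set $\{w^s\le R\}$. Passing to $U+A^{-k}B$ perturbs them by elements of $2A^{-k}B$, a set which contains $0$ and shrinks to it. The claim follows because $w^s$ is uniformly continuous on bounded sets.
\end{proof}

Let $\Sigma^m$ be the set of words of length $m\ge1$ in the alphabet $\D$. For $\bi=i_1\cdots i_m$ put
$$|\bi|=m,\qquad f_\bi=f_{i_1}\circ\dots\circ f_{i_m},\qquad a_\bi=A^{m-1}i_1+\dots+Ai_{m-1}+i_m.$$
Then
\begin{equation}\label{words}
f_\bi(x)=A^{-m}(x+a_\bi),\qquad a_{\bi\bj}=A^{|\bj|}a_\bi+a_\bj,\qquad A^mK=\bigcup_{\bi\in\Sigma^m}(K+a_\bi).
\end{equation}
Since $a_{0\bi}=a_\bi$, the sets $\D_m$ increase to $\D_\infty$, and the numbers
$$\mu_m(U)=\#\{\bi\in\Sigma^m:\ a_\bi\in U\}$$
increase to $\mu(U)$.

\section{Proof of Theorem \ref{main}}

We begin with the inequality \eqref{intro}.

\begin{lemma}\label{upper}
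$H$ is finite, and $H\,\mu(U)\le\tau(U+B)$ for every bounded set $U$.
\end{lemma}

\begin{proof}
Let $\Hm_\infty(E)$ be the content of $E$, the infimum of $\sum_i\tau(U_i)$ over covers of $E$ by sets of arbitrary size. It is subadditive and scales as in \eqref{scale}. If $\{U_i\}$ covers $K$ and $\sum_i\tau(U_i)<\infty$, then the sets $f_\bj(U_i)$, $\bj\in\Sigma^m$, cover $K$ with the same sum, and their diameters tend to $0$ uniformly as $m\to\infty$. Hence
\begin{equation}\label{content}
H=\Hm_\infty(K)\le\tau(B)<\infty .
\end{equation}

Now $A^mK$ is a union of $N^m$ translates $K+a_\bi$. The $\mu_m(U)$ translates with $a_\bi\in U$ all lie in the single set $U+B$, and each of the others has content $H$. Therefore
$$N^mH=\Hm_\infty(A^mK)\le\tau(U+B)+\big(N^m-\mu_m(U)\big)H .$$
Cancel $N^mH$ and let $m\to\infty$.
\end{proof}

In the other direction we have a form of the mass distribution principle.

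\begin{lemma}\label{lower}
If $\E<\infty$, then $\E H\ge1$.
\end{lemma}

\begin{proof}
Let $t>H$, and cover $K$ by non-empty sets $U_i$ with $\sum_i\tau(U_i)<t$. By Lemma \ref{cont}, this inequality survives if each $U_i$ is replaced by the open set $U_i+A^{-k_i}B$ with $k_i$ large enough. So we may assume that the $U_i$ are open and, by compactness, finite in number.

As $0\in K$, we have $a_\bi\in A^mK\subset\bigcup_iA^mU_i$ for all $N^m$ words $\bi\in\Sigma^m$. Thus
$$1\le N^{-m}\sum_i\mu(A^mU_i)=\sum_i\frac{\mu(A^mU_i)}{\tau(A^mU_i)}\,\tau(U_i).$$
Each $\tau(A^mU_i)=N^m\tau(U_i)$ tends to infinity with $m$, so $1\le\E t$. Let $t$ decrease to $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf (ii)$\Rightarrow$(i).} The set of neighbours of a word $\bk$ is
$$I(\bk)=\{\bi:\ |\bi|=|\bk|,\ f_\bi(B)\cap f_\bk(B)\ne\emptyset\}.$$
If $\bi\in I(\bk)$, then $a_\bi\in a_\bk+2B$. So Lemma \ref{upper} gives $\#I(\bk)\le\tau(3B)/H$ for words $\bk$ of every length. Call $\bk$ \emph{maximal} if $\#I(\bk)$ takes its largest value, and set
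$$V=\bigcup_{\bk\ \mathrm{maximal}}f_\bk(B).$$
This is a non-empty open subset of $B$.

Let $\bk$ be maximal and $d\in\D$. Clearly $\{d\bi:\bi\in I(\bk)\}\subset I(d\bk)$, and maximality forces equality. Hence \emph{$d\bk$ is maximal, and all its neighbours begin with $d$}. The first fact gives $f_d(V)\subset V$.

Suppose that $f_d(V)$ meets $f_e(V)$. Then $f_{d\bk}(B)$ meets $f_{e\bl}(B)$ for some maximal words $\bk$ and $\bl$, and by symmetry we may take $|\bk|\le|\bl|$. Let $\bl'$ be the prefix of $\bl$ of length $|\bk|$. By \eqref{ball}, $f_{e\bl}(B)\subset f_{e\bl'}(B)$. So $e\bl'$ is a neighbour of $d\bk$, and therefore $e=d$.

\vspace{0.2cm}
\noindent{\bf (i)$\Rightarrow$(iii).} Let $V$ be as in the OSC. By induction on $m$, the sets $f_\bi(V)$, $\bi\in\Sigma^m$, are pairwise disjoint subsets of $V$. Hence the translates $V+a_\bi$ are pairwise disjoint. If $V$ contains a ball of radius $\rho$, it follows that $\|a_\bi-a_\bj\|\ge\rho$ for distinct $\bi,\bj\in\Sigma^m$. Since $\rho$ does not depend on $m$ and the sets $\D_m$ increase, (iii) holds.

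\vspace{0.2cm}
\noindent{\bf (iii)$\Rightarrow$(ii).} Here $\mu$ is the counting measure of a uniformly discrete set. Sets with $\tau(U)\le1$ have uniformly bounded diameter in the norm, so
$$C=\sup\{\mu(U):\ \tau(U)\le1\}<\infty.$$
Given a bounded set $U$ with $\tau(U)>1$, choose $k\ge1$ with $N^{k-1}<\tau(U)\le N^k$. Sorting words by their last $k$ letters and using \eqref{words} and \eqref{scale}, we get
$$\mu(U)=\sum_{\bj\in\Sigma^k}\mu\big(A^{-k}(U-a_\bj)\big)\le CN^k\le CN\,\tau(U).$$
Thus $\E\le CN$, and $H>0$ by Lemma \ref{lower}. Finally, $H<\infty$ by Lemma \ref{upper}.
\end{proof}

The set $V$ constructed above contains $f_\bk(K)$ for each maximal $\bk$, so it meets $K$. As in Schief's theorem, we therefore obtain the strong open set condition too.

\section{Pseudo Hausdorff measure and the upper $s$-density}

\begin{proof}[Proof of Theorem \ref{density}]
{\bf (a).} If $H=0$, then $\E=\infty$ by Lemma \ref{lower}. Suppose $H>0$. For a bounded set $U$ with $\tau(U)>1$, choose $k\ge0$ so that $U'=A^{-k}U$ satisfies $1<\tau(U')\le N$. By Lemma \ref{upper} and \eqref{scale},
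$$H\,\frac{\mu(U)}{\tau(U)}\le\frac{\tau(U+B)}{\tau(U)}=\frac{\tau(U'+A^{-k}B)}{\tau(U')}.$$
As $\tau(U)\to\infty$ we have $k\to\infty$, and the right side tends to $1$ by Lemma \ref{cont}. So $\E H\le1$, and Lemma \ref{lower} gives equality.

\vspace{0.2cm}
\noindent{\bf (b).} In the proofs of Lemma \ref{upper}, Lemma \ref{lower} and (a), the covering sets and test sets are changed only by affine maps and by adding a set $A^{-k}B$, $k\ge0$. These operations preserve convexity, and $B$ is convex. The three proofs therefore apply word for word when all covers and all sets $U$ are required to be convex.

\vspace{0.2cm}
\noindent{\bf (c).} The proof of (ii)$\Rightarrow$(i) uses Lemma \ref{upper} only for the convex sets $a_\bk+2B$. So $\Hm^s_{w,c}(K)>0$ also implies the OSC. If the OSC fails, then $\Hm_w^s(K)=\Hm^s_{w,c}(K)=0$, and (b) applies.

If the sets $\{w\le t\}$ are convex, then $U$ and its convex hull have the same pseudo diameter, because $\operatorname{conv}U-\operatorname{conv}U=\operatorname{conv}(U-U)$. Hence $\E^c_{w,s}(\mu)=\E_{w,s}(\mu)$, and (a) applies.
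\end{proof}

\section{Convex sets do not suffice}

The proof of \cite[Lemma 4.5]{FGQ} takes a nearly optimal cover to consist of convex sets. This is harmless for a norm, but passing to the convex hull can increase a pseudo diameter. The loss is real, even on the line.

\begin{proposition}\label{example}
Let $n=1$, $A=16$ and $\D=\{0,18\}$, so that $s=1/4$. There is a pseudo norm of the form \eqref{w} for which
$$\Hm_w^s(K)<\E^c_{w,s}(\mu)^{-1}.$$
\end{proposition}

\begin{proof}
Take $\delta=2/5$, and choose $\phi$ positive on $(-\delta,\delta)$ with $\int_0^{1/5}\phi<1/32$. Put $\Phi(t)=\int_{-\infty}^t\phi$ and $b=\Phi(1/5)$, so that $1/2<b<17/32$.

The function $h=\chi_{\{1<|x|\le16\}}*\phi$ is even, is at most $1$, and vanishes unless $3/5<|x|<17$. For $1\le x\le6/5$, only the terms $j=0,1$ contribute to \eqref{w}, and
$$w(x)=\Phi(x-1)+\tfrac1{16}\big(1-\Phi(16(x-1))\big).$$
In particular,
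$$w(1)=\tfrac{17}{32},\qquad w(x)=\Phi(x-1)\le b\quad\text{for }\tfrac{21}{20}\le x\le\tfrac65 .$$
For $|x|\le3/40$, only terms with $j\ge1$ contribute, so $w(x)\le1/15<b$.

We have $K\subset[0,6/5]$, and hence $K\subset[0,3/40]\cup[9/8,6/5]$. The distance between two points of $K$ is thus at most $3/40$ or lies in $[21/20,6/5]$. So $\diam K\le b$, and \eqref{content} gives
$$\Hm_w^s(K)=\Hm_\infty(K)\le\tau(K)\le b^{1/4}.$$

Next, consider two expansions $\sum_i16^id_i$, and let $j$ be the highest position at which their digits differ. Their distance is at least
$$18\Big(16^j-\sum_{i<j}16^i\Big)>18\cdot\tfrac{14}{15}\cdot16^j>16^{j+1}.$$
In particular, $\mu$ is the counting measure of $\D_\infty$ and is finite on bounded sets.

Let $U$ be a bounded interval with $2^{m-1}<\mu(U)\le2^m$, where $m\ge1$. At most $2^{m-1}$ expansions can agree in all positions $j\ge m-1$, so $U$ contains two points more than $16^m$ apart. Since $U$ is an interval, it also contains two points exactly $16^m$ apart. Therefore
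$$\tau(U)\ge w(16^m)^{1/4}=2^m\big(\tfrac{17}{32}\big)^{1/4}\ge\big(\tfrac{17}{32}\big)^{1/4}\mu(U).$$
Intervals with $\mu(U)\le1$ do not affect this bound in the limit defining the density. We conclude that
\[
\E^c_{w,s}(\mu)^{-1}\ge\big(\tfrac{17}{32}\big)^{1/4}>b^{1/4}\ge\Hm_w^s(K).\qedhere
\]
\end{proof}

\end{document}
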